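\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Complemented Brunn--Minkowski Inequalities and Isoperimetry by Averaging over Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of E.~Milman and L.~Rotem that every $\sigma$-finite $q$-homogeneous Borel measure on $\Real^n$, $q \leq 1$, $q \neq 0$, satisfies the $q$-complemented Brunn--Minkowski inequality. We apply the inequality $\abs{S+T} \geq \abs{S} + \abs{T}$ for subsets of the line on a segment of dilates of a point $x$, and integrate in $x$ with respect to the measure itself. No polar disintegration, Borell--Brascamp--Lieb theorem or reverse Minkowski inequality is needed, and both signs of $q$ are treated at once. The sharp isoperimetric inequality for $q<0$ follows by differentiation, and the same averaging determines its equality cases. We also include a direct proof of the Milman--Rotem inequalities for non-homogeneous log-convex densities.
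\end{abstract}

\section{Introduction}

The Brunn--Minkowski inequality and its weighted extensions by Borell \cite{Borell} and Brascamp--Lieb \cite{BL} bound the measure of a Minkowski sum from below, provided that the density is suitably concave (see \cite{Gardner} for a survey). Milman and Rotem \cite{MR} discovered that the measure of the \emph{complement} of the sum may be bounded from above with no concavity assumption at all, as long as the measure is homogeneous. The purpose of this note is to derive their theorem from the unweighted Brunn--Minkowski inequality on the line by a single application of Tonelli's theorem. We first fix some notation.

Given $A,B \subset \Real^n$, we write $A + B := \set{a+b \; ; \; a \in A ,\ b \in B}$ and $A^c := \Real^n \setminus A$. The Lebesgue measure of $S \subset \Real$ is denoted by $\abs{S}$. Following \cite{MR}, a Borel measure $\mu$ on $\Real^n$ is called $q$-homogeneous, $q \in \Real \setminus \set{0}$, if:
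\[
\mu(tE) = t^{1/q} \mu(E) \;\;\; \text{for all Borel sets $E$ and all $t > 0$} ~.
\]
A sum of Borel sets need not be Borel, so we use the inner measure $\mu_*(E) := \sup \set{\mu(D) \; ; \; D \subset E \text{ Borel}}$. When $q<0$, an expression $(\alpha u^q + \beta v^q)^{1/q}$ with $uv=0$ is assigned its limiting value $0$.

\subsection{The Complemented Brunn--Minkowski Inequality}

Our main objective is the following:

\begin{thm}[Milman--Rotem {\cite[Theorem 4.3]{MR}}] \label{thm:CBM}
Let $\mu$ be a $\sigma$-finite $q$-homogeneous Borel measure on $\Real^n$, where $q \leq 1$ and $q \neq 0$. Then for all Borel sets $A,B \subset \Real^n$ with $\mu(A^c), \mu(B^c) < \infty$ and all $\alpha,\beta > 0$:
\begin{equation} \label{eq:CBM}
\mu_*\brac{(\alpha A + \beta B)^c} \leq \brac{\alpha \mu(A^c)^q + \beta \mu(B^c)^q}^{1/q} ~.
\end{equation}
\end{thm}

The case $\alpha + \beta = 1$, which by homogeneity is equivalent to the general one, is called in \cite{MR} the $q$-complemented Brunn--Minkowski inequality.

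The only proof of Theorem \ref{thm:CBM} of which we are aware is the original one, which has three stages. The measure is first disintegrated into the weights $r^{1/q-1} dr$ on rays, using Carath\'eodory's extension theorem. Each weight is then shown to satisfy (\ref{eq:CBM}) by truncating it, applying the Borell--Brascamp--Lieb theorem, passing to the limit and rescaling \cite[Proposition 3.7, Lemma 4.1]{MR}. Lastly, the rays are reassembled by the reverse Minkowski inequality, which shows that (\ref{eq:CBM}) is preserved under mixtures \cite[Proposition 3.6]{MR}.

Several other proofs are available when $\mu$ is the Lebesgue measure on a convex cone and $A,B$ are \emph{convex} subsets of that cone; see Khovanskii--Timorin \cite{KT}, Schneider \cite{Schneider}, Fillastre \cite{Fillastre} and Wang--Xiang \cite{WX}. The closest to ours is that of Fillastre, who treats sets with bounded complements in the cone. He cuts the cone by a hyperplane, applies a linear Brunn--Minkowski inequality to the resulting convex bodies, takes complements, and upgrades the linear inequality by homogeneity.

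We also prove a linear inequality first, and as in \cite{MR} we only add points lying on a common ray. The new step is to work on the segments $\set{tx \; ; \; t \in J}$, where $J$ is a fixed interval containing $1$, and to integrate over $x$ \emph{with respect to $\mu$ itself}. By homogeneity, the uniform measures on these segments add up to a multiple of $\mu$. Consequently, there is nothing to disintegrate, no weight appears in the one-dimensional problem, and the segments are reassembled by linearity of the integral. The complete proof is contained in Subsection \ref{subsec:proof}; the rest of the note is devoted to isoperimetry.

\subsection{Isoperimetry for Negatively Homogeneous Measures}

Let $K$ be an open convex set containing the origin, that is, the open unit ball of a (possibly non-symmetric) semi-norm. The corresponding inner boundary measure of a Borel set $C$ is:
\[
\mu^-_K(C) := \liminf_{\eps \rightarrow 0+} \frac{\mu\brac{(C^c + \eps K) \setminus C^c}}{\eps} ~.
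\]

\begin{thm}[Milman--Rotem {\cite[Theorems 1.3, 4.10, Corollary 4.6]{MR}}] \label{thm:isop}
Let $\mu$ be a $\sigma$-finite $q$-homogeneous Borel measure on $\Real^n$ with $q<0$, and assume that $\mu(K^c) < \infty$.
\begin{enumerate}
\item Every Borel set $C$ with $\mu(C) < \infty$ satisfies:
\begin{equation} \label{eq:isop}
\mu^-_K(C) \geq -\frac{1}{q} \mu(K^c)^q \mu(C)^{1-q} ~,
\end{equation}
the right-hand side being read as $0$ if $\mu(C) = 0$. Equality holds for $C = (tK)^c$, $t>0$.
\item If $\mu(C), \mu(K^c) \in (0,\infty)$ and equality holds in (\ref{eq:isop}), then $C$ differs from some $(tK)^c$, $t>0$, by a set of zero $\mu$-measure.
\end{enumerate}
\end{thm}

By a change of variables, this applies to $\mu = w(x) dx$ whenever $w : \Real^n \setminus \set{0} \rightarrow [0,\infty)$ is Borel and $w(tx) = t^{1/p} w(x)$ with $p \in (-1/n,0)$, in which case $\frac{1}{q} = \frac{1}{p} + n$. For $w(x) = \abs{x}^{1/p}$ and the Euclidean ball, the result goes back to D\'{\i}az, Harman, Howe and Thompson \cite{DHHT}; see \cite{MR} for an account of related work by Ca\~{n}ete and Rosales. We deduce the first assertion from Theorem \ref{thm:CBM} in the same way as \cite{MR}. The second is obtained there from an analysis of equality for general log-convex densities, whereas here it follows from one more use of the averaging over segments.

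\subsection{Log-Convex Radial Densities}

For completeness, we also treat the non-homogeneous inequalities of \cite{MR}. Let $\varphi : (0,\infty) \rightarrow [0,\infty)$ be non-increasing and log-convex, with $\int_0^1 \varphi = \infty$ and $\int_1^\infty \varphi < \infty$. A log-convex function on $(0,\infty)$ which vanishes somewhere vanishes identically, so $\varphi$ is positive and continuous, and $\Phi(r) := \int_r^\infty \varphi$ is a decreasing bijection of $(0,\infty)$. We set $\Phi^{-1}(0) = \infty$ and $\Phi(\infty) = \varphi(\infty) = 0$.

\begin{thm}[Milman--Rotem {\cite[Theorems 1.4, 5.8]{MR}}] \label{thm:nonhom}
Let $K$ be the open unit ball of a (possibly non-symmetric) norm on $\Real^n$, let $\eta$ be a Borel probability measure on $\partial K$, and set:
\begin{equation} \label{eq:radial}
\mu(E) := \int_{\partial K} \int_0^\infty 1_E(ry) \varphi(r) \, dr \, d\eta(y) ~.
\end{equation}
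Then for every Borel set $A$ with $\mu(A^c) < \infty$ and every $t > 0$:
\begin{equation} \label{eq:nonhom}
\mu\brac{(A+tK)^c} \leq \Phi\brac{\Phi^{-1}(\mu(A^c)) + t} ~,~~ \mu^-_K(A^c) \geq \varphi\brac{\Phi^{-1}(\mu(A^c))} ~.
\end{equation}
Both inequalities are equalities for $A = aK$, $a>0$.
\end{thm}

In polar coordinates, the measures $w_0(x/\norm{x}_K) \norm{x}_K^{1-n} \varphi(\norm{x}_K) dx$ of \cite[Theorem 1.4]{MR} take the form (\ref{eq:radial}). The normalization $\eta(\partial K) = 1$, which is needed for the statement, is arranged in the proof of \cite[Theorem 5.8]{MR} by rescaling $\varphi$. In the Euclidean case with positive continuous data, the isoperimetric inequality is due to Howe \cite{Howe}. A direct proof of Theorem \ref{thm:nonhom}, independent of the rest of this note, is given in Section \ref{sec:nonhom}.

\section{Homogeneous Measures} \label{sec:hom}

Throughout this section $\mu$ is a $\sigma$-finite $q$-homogeneous Borel measure, and $s := 1/q$. The assumption that $q \leq 1$ and $q \neq 0$ then reads: $s < 0$ or $s \geq 1$.

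\subsection{Averaging over Dilations} \label{subsec:proof}

The only geometric fact we require is the classical Brunn--Minkowski inequality on the line, which we recall with its usual proof.

\begin{lem} \label{lem:1D}
If $S,T,U \subset \Real$ are non-empty Borel sets and $S + T \subset U$, then $\abs{U} \geq \abs{S} + \abs{T}$.
\end{lem}
\begin{proof}
By inner regularity we may assume that $S$ and $T$ are compact. Then $U$ contains $S + \min T$ and $\max S + T$, which have only one point in common.
\end{proof}

Given a bounded interval $J \subset (0,\infty)$, a Borel set $E \subset \Real^n$ and a point $x \in \Real^n$, denote:
\[
E_x := \set{t \in J \; ; \; tx \in E} ~,~ c_J := \int_J t^{-s} dt ~.
\]
By Tonelli's theorem and homogeneity:
\begin{equation} \label{eq:average}
\int \abs{E_x} d\mu(x) = \int_J \mu(t^{-1} E) \, dt = c_J \, \mu(E) ~.
\end{equation}

\begin{prop} \label{prop:linear}
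Assume that $s<0$ or $s \geq 1$. Then for all Borel sets $A,B$ with $\mu(A^c), \mu(B^c) < \infty$ and all $\lambda \in (0,1)$:
\[
\mu_*\brac{(\lambda A + (1-\lambda) B)^c} \leq \lambda \mu(A^c) + (1-\lambda) \mu(B^c) ~.
\]
\end{prop}
\begin{proof}
Let $D$ be a Borel set disjoint from $\lambda A + (1-\lambda) B$, and let $J \subset (0,\infty)$ be a compact interval of positive length containing $1$. If $x \in A \cap B$, then $A_x$ and $B_x$ are non-empty, as both contain $1$. Since $\lambda A_x + (1-\lambda) B_x \subset J \setminus D_x$, Lemma \ref{lem:1D} gives:
\[
\abs{D_x} \leq \abs{J} - \lambda \abs{A_x} - (1-\lambda) \abs{B_x} = \lambda \abs{(A^c)_x} + (1-\lambda) \abs{(B^c)_x} ~.
\]
If $x \in A^c \cup B^c$, we simply use $\abs{D_x} \leq \abs{J}$. Integrating in $x$ by means of (\ref{eq:average}) and dividing by $c_J$, we obtain:
\[
\mu(D) \leq \lambda \mu(A^c) + (1-\lambda) \mu(B^c) + \frac{\abs{J}}{c_J} \, \mu(A^c \cup B^c) ~.
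\]
The last term can be made arbitrarily small, because $c_J/\abs{J}$ is the mean of $t^{-s}$ over $J$. When $s<0$ this mean tends to infinity for $J = [1,R]$, $R \rightarrow \infty$, and when $s \geq 1$ it does so for $J = [1/R,1]$.
\end{proof}

It remains to perform the standard rescaling (cf. \cite[Lemma 4.1]{MR}, \cite{Fillastre}).

\begin{proof}[Proof of Theorem \ref{thm:CBM}]
Take any $u > \mu(A^c)$ and $v > \mu(B^c)$. The complements of $A' := u^{-q} A$ and $B' := v^{-q} B$ have measure less than $1$, and:
\[
\alpha A + \beta B = m \brac{\lambda A' + (1-\lambda) B'} ~,~ m := \alpha u^q + \beta v^q ~,~ \lambda := \alpha u^q / m ~.
\]
By Proposition \ref{prop:linear} and homogeneity, $\mu_*((\alpha A + \beta B)^c) \leq m^{1/q}$. Letting $u \searrow \mu(A^c)$ and $v \searrow \mu(B^c)$ yields (\ref{eq:CBM}).
\end{proof}

\begin{rem}
Neither the dimension nor the topology of $\Real^n$ played any role. The proof applies to a $\sigma$-finite $q$-homogeneous measure on any real vector space, equipped with a $\sigma$-algebra for which $(t,x) \mapsto tx$ is jointly measurable.
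\end{rem}

\begin{rem}
When $0 < s < 1$, that is $q > 1$, the means of $t^{-s}$ over intervals containing $1$ are bounded, and the theorem is indeed false for $n \geq 2$. Let $\mu$ have density $s r^{s-1}$ on each of the rays $(0,\infty) e_1$ and $(0,\infty) e_2$, and take $A = [1,\infty) e_1 \cup [3,\infty) e_2$ and $B = [3,\infty) e_1 \cup [1,\infty) e_2$. Then $\mu(A^c) = \mu(B^c) = 1 + 3^s$, while the complement of $(A+B)/2$ has the larger measure $2 \cdot 2^s$.
\end{rem}

\begin{rem}
For $s<0$ and $J = (0,1)$, the identity (\ref{eq:average}) is an analogue of Khinchine's representation of unimodal laws as mixtures of uniform ones. The use of a common point of two sets to obtain a linear inequality on the line is also familiar, see e.g. \cite{RY}. Here the common point is $x$ itself, and it is available outside a set of finite measure.
\end{rem}

\subsection{Isoperimetric Inequality}

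\begin{proof}[Proof of Theorem \ref{thm:isop} (1)]
We may assume that $\mu(C) > 0$. Set $A := C^c$. The set $A + \eps K$ is open and contains $A$, so by Theorem \ref{thm:CBM}:
\[
\mu\brac{(A + \eps K) \setminus A} = \mu(C) - \mu\brac{(A+\eps K)^c} \geq \mu(C) - \brac{\mu(C)^q + \eps \mu(K^c)^q}^{1/q} ~.
\]
Dividing by $\eps$ and letting $\eps \rightarrow 0$ gives (\ref{eq:isop}); if $\mu(K^c) = 0$, both of its sides are infinite. For $C = (tK)^c$, convexity gives $tK + \eps K = (t+\eps) K$, and both sides of (\ref{eq:isop}) equal $-s t^{s-1} \mu(K^c)$.
\end{proof}

\subsection{Equality Cases}

To identify the minimizers, we keep track of the deficit on each segment.

\begin{proof}[Proof of Theorem \ref{thm:isop} (2)]
Replacing $K$ by $tK$ multiplies both sides of (\ref{eq:isop}) by $t$, so we may assume that $\mu(K^c) = \mu(C)$. Our hypothesis becomes $\mu^-_K(C) = -s \mu(C)$, and it suffices to show that $\mu(C \cap K) = 0$.

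We use $J = (0,1)$, for which $c_J = 1/(1-s)$. Set $A := C^c$, and for $\eps \in (0,1/2)$:
\[
M := (1-\eps) A + \eps K ~,~ \delta_\eps(x) := \abs{M_x} - (1-\eps) \abs{A_x} - \eps \abs{K_x} ~.
\]
Applying (\ref{eq:average}) to the three complements gives $\int \delta_\eps \, d\mu = c_J (\mu(C) - \mu(M^c))$. By homogeneity, $\mu(M^c) = (1-\eps)^s \big( \mu(C) - \mu((A + \frac{\eps}{1-\eps} K) \setminus A) \big)$, and therefore:
\begin{equation} \label{eq:deficit}
\liminf_{\eps \rightarrow 0+} \frac{1}{\eps} \int \delta_\eps \, d\mu = c_J \brac{s \mu(C) + \mu^-_K(C)} = 0 ~.
\end{equation}
Since $\sum_{k \geq 1} \mu(2^k C) < \infty$, for $\mu$-almost every $x$ we have $2^{-k} x \in A$ for all large $k$. Consider only such $x$. Then $A_x$ contains arbitrarily small numbers, as does $K_x$, and so $\delta_\eps(x) \geq 0$ by Lemma \ref{lem:1D}. We claim that moreover, for $\gamma \in (0,1)$:
\begin{equation} \label{eq:gain}
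(1+\gamma) x \in K \;\;\; \Rightarrow \;\;\; \delta_\eps(x) \geq \gamma \eps \abs{C_x} ~.
\end{equation}
Indeed, in that case $K_x = J$ and $M_x \supset (S+T) \cap J$, where $S := (1-\eps) A_x$ and $T := [0,(1+\gamma)\eps]$. If $M_x = J$, then $\delta_\eps(x) = (1-\eps) \abs{C_x} \geq \gamma \eps \abs{C_x}$. Otherwise pick $r \in J \setminus M_x$. As $r \notin S+T$ and $T$ is an interval starting at $0$, the non-empty set $(S \cap (0,r)) + T$ lies in $(0,r)$. Both this set and $S \cap (r,1)$ are contained in $M_x$, so $\abs{M_x} \geq \abs{S} + \abs{T}$ by Lemma \ref{lem:1D}. Thus $\delta_\eps(x) \geq \gamma \eps$, and (\ref{eq:gain}) follows.

Combining (\ref{eq:deficit}) and (\ref{eq:gain}), we see that $\abs{C_x} = 0$ for $\mu$-almost every $x \in K/(1+\gamma)$. Letting $\gamma \rightarrow 0$ and using Tonelli's theorem:
\[
0 = \int_K \abs{C_x} d\mu(x) = \int_0^1 t^{-s} \mu(C \cap tK) \, dt ~.
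\]
The sets $tK$ increase to $K$ as $t \nearrow 1$, and hence $\mu(C \cap K) = 0$.
\end{proof}

\section{Non-homogeneous Measures} \label{sec:nonhom}

As in \cite[Proposition 5.3]{MR}, we look at the first gap of $A$ on each ray. Taking the first gap \emph{of length $t$} gives the global inequality immediately, with no need to prove an infinitesimal one and integrate it. The constant $\kappa$ below is the slope of a tangent line to $\Phi(\Phi^{-1}(\cdot) + t)$, and takes over the role of Jensen's inequality in \cite{Howe,MR}.

\begin{proof}[Proof of Theorem \ref{thm:nonhom}]
Since $A \subset A + tK$, we may assume that $\mu(A^c) > 0$. Set:
\[
a := \Phi^{-1}(\mu(A^c)) ~,~ \kappa := \frac{\varphi(a+t)}{\varphi(a)} \in (0,1] ~,~ g(\rho) := \Phi(\rho+t) - \kappa \Phi(\rho) ~.
\]
By log-convexity, $\varphi(\rho+t)/\varphi(\rho)$ is non-decreasing in $\rho$. As $g'(\rho) = \kappa \varphi(\rho) - \varphi(\rho+t)$, it follows that $g$ attains its maximum at $a$. In particular, $g(a) \geq g(\infty) = 0$.

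Denote $\nu := \varphi(r) dr$, and for $y \in \partial K$ set:
\[
G := \set{r > 0 \; ; \; ry \notin A} ~,~ Z := \set{r > 0 \; ; \; ry \notin A + tK} \subset G ~.
\]
We have $\nu(G) < \infty$ for $\eta$-almost every $y$, and we claim that for these $y$:
\begin{equation} \label{eq:ray}
\nu(Z) - \kappa \nu(G) \leq g(a) ~.
\end{equation}
This is clear if $Z$ is empty, so assume otherwise and set $\rho := \inf Z - t$. Since $[0,1) y \subset K$, every $r \in Z$ satisfies $(r-t,r] \cap (0,\infty) \subset G$. But $G$ contains no interval of the form $(0,\eps)$, because $\nu(G) < \infty$. It follows first that $\rho \geq 0$, then that $(\rho,\rho+t) \subset G \setminus Z$, and finally that $\rho > 0$. Hence $\nu(Z) \leq \Phi(\rho+t)$ and $\nu(G \setminus Z) \geq \Phi(\rho) - \Phi(\rho+t)$, so that:
\[
\nu(Z) - \kappa \nu(G) = (1-\kappa) \nu(Z) - \kappa \nu(G \setminus Z) \leq g(\rho) \leq g(a) ~.
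\]

Integrating (\ref{eq:ray}) with respect to $\eta$ gives $\mu((A+tK)^c) \leq \kappa \Phi(a) + g(a) = \Phi(a+t)$, which is the first inequality in (\ref{eq:nonhom}). Equivalently, $\mu((A+tK) \setminus A) \geq \Phi(a) - \Phi(a+t)$, and the second inequality follows on dividing by $t$ and letting $t \rightarrow 0$. For $A = aK$ both are equalities, since $aK + tK = (a+t)K$ and $\mu((rK)^c) = \Phi(r)$ for all $r>0$.
\end{proof}

\end{document}
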